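\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\HFr}{\mathit{HF}_{\mathrm{red}}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{Alexander polynomials of periodic L--space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Murasugi and Hartley, the Alexander polynomial of a knot with a period or free period of prime order $p$ agrees modulo $p$ with a polynomial built from the quotient knot. We show that, for a symmetry of odd order, this second polynomial is exactly the graded Brauer trace of the symmetry on knot Floer homology.

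For L--space knots we prove that the two polynomials are equal, whatever the order of the symmetry. It follows that the Alexander polynomial of a periodic or freely periodic L--space knot is a product of cyclotomic polynomials, as conjectured by Boyle, Rouse and Williams. In particular, a hyperbolic L--space knot whose Alexander polynomial has a root off the unit circle has no symmetry other than a strong inversion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Knot Floer homology, introduced by Ozsv\'ath--Szab\'o \cite{os-knots} and Rasmussen \cite{ra}, is a bigraded group whose Euler characteristic is the Alexander polynomial. It is especially simple for the \emph{L--space knots}, those with a positive surgery $Y$ such that $\widehat{\mathit{HF}}(Y)$ has dimension $|H_1(Y)|$ \cite{os-lens}. These include the knots with a positive lens space surgery. Wang--Zhou \cite{wz} showed that a nontorus knot with a lens space surgery has no symmetry other than a strong inversion, and Baker--Luecke \cite{bl} found L--space knots with no symmetry at all. In this paper we ask when an L--space knot can be periodic or freely periodic.

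Let $f$ be an orientation preserving diffeomorphism of $S^3$, of order $q>1$, with $f(K)=K$. We call $f$ a \emph{period} of $K$ if its fixed set is a circle $A$ disjoint from $K$, and a \emph{free period} if it generates a free action. In either case the action is conjugate to a linear one, and there is a quotient knot $\bar K$, which lies in $S^3$ or in a lens space. For a period, $\lambda=|\mathrm{lk}(K,A)|$ is prime to $q$. We normalize Alexander polynomials of knots by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$, and write $\doteq$ for equality up to a unit. Put
$$
\Theta_f(t)=\begin{cases}\Delta_{\bar K}(t^q)\,\Delta_{T(q,\lambda)}(t) & \text{if $f$ is a period,}\\ \Delta_{\bar K}(t) & \text{if $f$ is a free period,}\end{cases}
$$
where $T(q,\lambda)$ is the torus knot, and put $\Theta_{\mathrm{id}}=\Delta_K$. In this notation the classical results of Murasugi \cite{mu} and Hartley \cite{ha} read as follows.

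\begin{theorem}[Murasugi]\label{thm:mur}
If $f$ is a period of $K$, then $\Delta_{\bar K}$ divides $\Delta_K$. If $q$ is a power of a prime $p$, then $\Delta_K\equiv\Theta_f \bmod p$.
\end{theorem}

\begin{theorem}[Hartley]\label{thm:har}
If $f$ is a free period of $K$, then $\Delta_K(t^q)\doteq\prod_{i=0}^{q-1}\Delta_{\bar K}(\zeta_q^it)$, where $\zeta_q$ is a primitive $q$--th root of unity. Hence if $q$ is a power of a prime $p$, then $\Delta_K\equiv\Theta_f \bmod p$.
\end{theorem}

Hillman--Livingston--Naik \cite{hln} extended both theorems to twisted Alexander polynomials. On the Floer theoretic side, Hendricks \cite{he} constructed equivariant Heegaard diagrams and recovered Murasugi's congruence from their invariant generators. For $q=2$ there are localization spectral sequences and rank inequalities, due to Hendricks \cite{he}, Hendricks--Lipshitz--Sarkar \cite{hls}, Boyle \cite{bo} and Bates--Parikh \cite{bp}. Localization in Lagrangian Floer homology at odd primes has recently been studied by Bao--Lawson--Mak \cite{blm}.

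In all of that Floer theoretic work the characteristic of the coefficients divides $q$. We use coefficients in $\ff=\zz/2\zz$ and take $q$ odd. An automorphism $g$ of a finite dimensional $\ff$--vector space has a \emph{Brauer trace} $\br(g)\in\mathbb{C}$, the sum of its eigenvalues after they are lifted to complex roots of unity. Our first result identifies $\Theta_f$ itself, and not only its reduction modulo $p$.

\begin{theorem}\label{thm:trace}
Let $f$ be a period or free period of $K$ of odd order. Then the group $\langle f\rangle$ acts on $\HFKh(K)$, preserving both gradings, in such a way that for every $g\in\langle f\rangle$,
$$\sum_{m,a}(-1)^m\br\bigl(g\mid \HFKh_m(K,a)\bigr)\,t^a=\Theta_g(t).$$
\end{theorem}

\begin{corollary}\label{cor:bound}
Suppose that $\Delta_K$ has a root which is not a root of unity. Then the action in Theorem~\ref{thm:trace} is faithful. Moreover, if an odd prime $p$ is the order of a period or free period of $K$, then
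$$p\le 1+\max_a\,\dim\HFKh(K,a).$$
\end{corollary}

\noindent The idea of obstructing periods by the representation theory of a link homology appears, for Khovanov homology, in Borodzik--Politarczyk \cite{bpo}. Lefschetz numbers of finite order diffeomorphisms in monopole Floer homology were studied by Lin--Ruberman--Saveliev \cite{lrs}.

Boyle, Rouse and Williams \cite[Section 1.2]{brw} conjectured that the Alexander polynomial of a periodic or freely periodic L--space knot is a product of cyclotomic polynomials. For free periods they checked this by computer in small genus. Our main theorem proves the conjecture and determines the polynomial. L--spaces are defined here with coefficients in $\ff$, so the theorem also covers L--space knots in the original integral sense of \cite{os-lens}.

\begin{theorem}\label{thm:main}
Let $K$ be an L--space knot with a period or free period $f$ of any order $q>1$. Then $\Delta_K=\Theta_f$. That is,
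$$\Delta_K(t)=\Delta_{\bar K}(t^q)\,\Delta_{T(q,\lambda)}(t)\qquad\text{or}\qquad\Delta_K(t)=\Delta_{\bar K}(t),$$
respectively. In both cases $\Delta_K$ is, up to a power of $t$, a product of cyclotomic polynomials.
\end{theorem}

\begin{corollary}\label{cor:sym}
Let $K$ be a hyperbolic L--space knot whose Alexander polynomial has a root off the unit circle. Then the symmetry group of $K$ is either trivial or generated by a strong inversion.
\end{corollary}

Brauer traces over $\ff$ do not see the prime $2$. For that prime we use the covering space inequality of Lidman--Manolescu \cite{lm}, after removing the branch set by a large surgery on the axis. The argument works at any prime $p$, for the \emph{$\ff_p$--L--space knots} defined with coefficients in $\ff_p=\zz/p\zz$.

\begin{theorem}\label{thm:quot}
If an $\ff_p$--L--space knot has a period of order $p^r$, then its quotient is an $\ff_p$--L--space knot.
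\end{theorem}

\noindent It is also conjectured in \cite{brw} that the quotient of any periodic L--space knot is an L--space knot, and Boyle \cite{bo} had derived this from the L--space conjecture. Theorem~\ref{thm:quot} settles the case of prime power order, with matching coefficients. (The inequality of Hendricks--Lidman--Lipshitz \cite{hll} for double branched covers assumes a null-homologous branch set, which ours need not be.)

The strongest conjecture in \cite{brw} is that a periodic or freely periodic L--space knot is an iterated torus knot. We do not prove this. Theorem~\ref{thm:main} reduces it to knots whose Alexander polynomial is a product of cyclotomic polynomials, but Baker--Kegel \cite[Theorem 4.4]{bk} showed that hyperbolic L--space knots of that kind exist.

\medskip
{\bf Outline of Paper}\quad Section~\ref{sec:review} reviews multi-pointed knot Floer complexes and Brauer traces. In Section~\ref{sec:diagrams} we construct the action and count invariant generators. The Heegaard diagrams for a period necessarily involve the axis, and Section~\ref{sec:link} shows how to remove it. Section~\ref{sec:trace} proves Theorem~\ref{thm:trace} for periods, and Section~\ref{sec:lspace} proves Theorem~\ref{thm:quot} and the periodic case of Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains examples. Free periods are treated in Section~\ref{sec:free}, which ends with the proof of Corollary~\ref{cor:sym}.

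\section{Review of knot Floer homology and Brauer traces}\label{sec:review}

\subsection{Multi-pointed complexes}
We follow \cite{os-links,mos,mo}. Let $\mathcal H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ be a Heegaard diagram for $K\subset S^3$ with $n$ pairs of basepoints $w_i,z_i$. We allow one more, \emph{free}, basepoint $u$, lying in its own component of $\Sigma-\boldsymbol\alpha$ and of $\Sigma-\boldsymbol\beta$. All diagrams are \emph{admissible}: no nonzero, nonnegative periodic domain misses all the basepoints.

The complex $C(\mathcal H)$ is the free module over $\ff[U_1,\dots,U_n]$, or over $\ff[U_1,\dots,U_n,W]$ if $u$ is present, on the generators $\x\in\mathbb T_\alpha\cap\mathbb T_\beta$. Its differential counts holomorphic disks that miss every $z_i$, weighted by $W^{n_u}\prod U_i^{n_{w_i}}$. It has a Maslov grading $M$ and an Alexander grading $a$. Each $U_i$ has bidegree $(-2,-1)$, and $W$ has bidegree $(-2,0)$. The products of monomials with generators form a basis over $\ff$, which is finite in each bidegree. We call its members \emph{basis elements}.

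We use two standard facts.
\begin{enumerate}[\rm(a)]
\item The homology of $C(\mathcal H)$ is $\HFKm(K)$, with each $U_i$ acting as $U$. We normalize the gradings to make this a bigraded isomorphism.
\item The homology of $C(\mathcal H)/(U_1,\dots,U_n)$ is finite dimensional, and $W$ acts on it as zero. As bigraded spaces, this homology and that of the further quotient by $W$ depend only on $K$, on $n$, and on whether $u$ is present.
\end{enumerate}
To see the effect of $u$, add it by an index zero/three stabilization inside the region containing $z_1$. This tensors the complex with the mapping cone of $W$ acting on $\ff[W]$. Any other diagram with a free basepoint is reached by Heegaard moves away from the basepoints.

For $a\ll0$, the group $\HFKm(K,a)$ is one dimensional and lies in even Maslov grading. The graded Euler characteristic of $\HFKm(K)$ is $\Delta_K(t)/(1-t^{-1})$; such quotients are always expanded as series in $t^{-1}$. There is a bigraded isomorphism
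\begin{equation}\label{eq:hat}
\HFKh_m(K,a)\cong(\operatorname{coker}U)_{m,a}\oplus(\ker U)_{m+1,a+1},
\end{equation}
where $U$ acts on $\HFKm(K)$.

\subsection{L--space knots}
If $K$ is an L--space knot, then all sufficiently large surgeries on $K$ are L--spaces, $\dim\HFKh(K,a)\le1$ for every $a$, and the nonzero coefficients of $\Delta_K$ alternate between $1$ and $-1$ \cite{os-lens,os-rat}. Thus every coefficient of $\Delta_K(t)/(1-t^{-1})$ is $0$ or $1$. These results hold over any field.

\subsection{Brauer traces}
Fix an isomorphism from $\bar\ff^\times$ to the group of complex roots of unity of odd order. For an automorphism $\varphi$ of a finite dimensional $\ff$--vector space, $\br(\varphi)$ is the sum of the images of its eigenvalues, counted with multiplicity. This is additive on short exact sequences and multiplicative on tensor products. If $\varphi$ is a permutation matrix of odd order, then $\br(\varphi)$ is the number of fixed basis vectors, because a cycle of odd length $\ell>1$ contributes the sum of all the $\ell$--th roots of unity.

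Suppose that $V$ is bigraded, finite dimensional in each Alexander grading and zero for $a\gg0$, and that $\varphi$ preserves both gradings. We write
$$\Br(\varphi,V)=\sum_{m,a}(-1)^m\br(\varphi\mid V_{m,a})\,t^a.$$
By additivity, $\Br$ takes the same value on such a complex as on its homology, and it is additive on long exact sequences.

\section{Equivariant diagrams and invariant generators}\label{sec:diagrams}

Let $f$ be a period or free period of odd order $q$. For $g\in\langle f\rangle$ we write $d$ for the order of $g$, put $b=q/d$, and write $K_g$ for the quotient of $K$ by $\langle g\rangle$. For a period we also put $L=K\cup A$, with quotient $L_g$.

\subsection{The action}
For a period, choose an admissible diagram for $\bar K\cup\bar A$ with one pair of basepoints on each component. For a free period, choose a doubly pointed diagram for $\bar K$. Let $\mathcal H$ be the preimage in $S^3$, as in \cite{he}.

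Each attaching curve bounds a disk missing the link, so it lifts to $q$ disjoint curves. Cut one of the handlebodies downstairs along these disks. The ball containing an arc of $\bar K$ lifts to $q$ balls, and the ball containing an arc of $\bar A$ lifts to one. Hence $\mathcal H$ is a diagram for $L$, or for $K$. It has $q$ pairs $w_i,z_i$ on $K$, permuted cyclically by $f$. For a period it also has one pair $u,v$ on $A$, both fixed by $f$. It is admissible, since the sum of the translates of a nonnegative periodic domain descends to the quotient.

For a free period let $C=C(\mathcal H)$. For a period there are two complexes: $C^u$, obtained by ignoring $v$ and treating $u$ as a free basepoint, and $C^v$, obtained by reversing these roles. Since $u$ and $v$ lie in the same components of $\Sigma-\boldsymbol\alpha$ and of $\Sigma-\boldsymbol\beta$, every periodic domain has $n_u=n_v$. So both diagrams are admissible. Also, there is a function $\kappa$ on the generators such that
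\begin{equation}\label{eq:kappa}
\kappa(\x)-\kappa(\y)=n_v(D)-n_u(D)
\end{equation}
for each domain $D$ from $\x$ to $\y$. We choose it to take values in the nonnegative integers. The map $f$ preserves differences of $M$, $a$ and $\kappa$, and it permutes a finite set of generators, so it preserves these functions.

Choose an $f$--invariant complex structure on $\Sigma$ and a generic path $J$ of nearly symmetric almost complex structures on the symmetric product. We do not ask that $J$ be invariant. The map $f$ identifies the complex defined with $J$ and the complex defined with $f_*J$, permuting the basis elements. Composing with the continuation map $\Phi$ from $f_*J$ back to $J$ gives a bigraded chain map $\varphi$ from $C$, $C^u$ or $C^v$ to itself. It satisfies $\varphi W=W\varphi$ and $\varphi U_i=U_{i+1}\varphi$, with indices modulo $q$. For a period we use the same $J$ and the same continuation data for $C^u$ and $C^v$.

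\begin{lemma}\label{lem:action}
\begin{enumerate}[\rm(a)]
\item The map $\varphi$ is an automorphism. On homology it generates an action of $\langle f\rangle$ on $\HFKm(K)$ that commutes with $U$.
\item In each bidegree, $\br(\varphi^k)$ is the number of basis elements fixed by $f^k$. The same holds on the quotient by any subspace that is spanned by basis elements and is invariant under both $f$ and $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain of a solution counted by $\Phi$ is nonnegative, and the zero domain contributes the identity \cite{os-hol}. Say that a basis element $P\x$, with $P$ a monomial, is \emph{above} $P'\y$ if there is a nonzero, nonnegative domain from $\x$ to $\y$ that misses the $z_i$ and has weight $P'/P$. A cycle in this relation would give a nonzero, nonnegative periodic domain missing all the basepoints, so there are no cycles.

Define the height of a basis element as the length of the longest descending chain from it within its bidegree. Then $f$ preserves height, and $\Phi-\mathrm{id}$ lowers it. So $\varphi^k$ is block triangular, and its diagonal blocks are the permutation matrices of $f^k$. This proves (b) and shows that $\varphi$ is an automorphism.

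Since $f^q=\mathrm{id}$, the map $\varphi^q$ is a composite of continuation maps from $J$ to itself, and so is chain homotopic to the identity \cite{os-hol,jtz}. All the $U_i$ induce $U$ on homology, so the action commutes with $U$.
\end{proof}

From now on, if $g=f^k$, we also write $g$ for $\varphi^k$.

\subsection{Computations}
The element $g$ permutes $U_1,\dots,U_q$ in $b$ cycles of length $d$. Counting the invariant monomials gives
\begin{equation}\label{eq:poly}
\Br(g,\ff[U_1,\dots,U_q])=(1-t^{-d})^{-b}.
\end{equation}

\begin{lemma}\label{lem:fixed}
For a period,
$$\sum_{g\x=\x}(-1)^{M(\x)}t^{a(\x)}s^{\kappa(\x)}\doteq(1-t^d)^b\,(1-s)\,\Delta_{L_g}(t^d,s).$$
For a free period,
$$\sum_{g\x=\x}(-1)^{M(\x)}t^{a(\x)}\doteq(1-t^d)^b\,\Delta_{K_g}(t)/(1-t).$$
\end{lemma}

\begin{proof}
The quotient $\mathcal H/\langle g\rangle$ is a diagram for $L_g$, or for $K_g$, with $b$ pairs of basepoints on $K_g$. The generators fixed by $g$ are exactly the preimages of its generators.

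We first compare signs. Up to one overall sign, $(-1)^{M(\x)}$ is the product of the local intersection signs of $\x$ with the sign of the permutation that matches $\alpha$--curves to $\beta$--curves. Orient the curves upstairs as lifts, and index them by pairs $(i,j)$ with $j\in\zz/d\zz$. If a generator downstairs has permutation $\sigma$, then its preimage has a permutation of the form $(i,j)\mapsto(\sigma(i),j+c_i)$. As $d$ is odd, translations of $\zz/d\zz$ are even, so this permutation has sign $\operatorname{sgn}(\sigma)^d=\operatorname{sgn}(\sigma)$. Each local sign is repeated $d$ times. Thus a generator and its preimage have the same sign.

Next we compare gradings. The difference of two generators is the class, in the first homology of the exterior, of a cycle made of arcs in $\boldsymbol\alpha\cup\boldsymbol\beta$. The difference of their preimages is the transfer of that class. For a period, the transfer sends the meridian of $K_g$ to $d$ times the meridian of $K$, and sends the meridian of the axis to the meridian of $A$. For a free period, the exterior of $K_g$ has first homology $\zz$, and the meridian is $d$ times a generator \cite[Section 11]{hln}. The transfer sends this generator to the meridian of $K$.

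Finally, the signed count of generators of $\mathcal H/\langle g\rangle$, graded by the homology of the exterior, is given up to a unit by
$$(1-t)^b(1-s)\Delta_{L_g}(t,s)\qquad\text{or}\qquad(1-t^d)^b\Delta_{K_g}(t)/(1-t),$$
respectively \cite{os-links,fjr}. Applying the transfer gives the result.
\end{proof}

\section{Relating the knot and link complexes}\label{sec:link}

In this section $f$ is a period of odd order. The complexes $C^u$ and $C^v$ are infinite dimensional in a fixed Alexander grading, because of the variable $W$. So their traces cannot be read off by counting basis elements. Setting $W=0$ does not help, since the count in Lemma~\ref{lem:fixed} vanishes at $s=1$. Instead we show that the two complexes give the same traces, and then that a shifted difference of these traces can be counted.

\begin{lemma}\label{lem:ends}
For each $g\in\langle f\rangle$ we have $\Br(g,H_*(C^u))=\Br(g,H_*(C^v))$.
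\end{lemma}

\begin{proof}
Let $\bullet$ stand for $u$ or $v$, and put
$$E^\bullet=H_*\bigl(C^\bullet/(U_1,\dots,U_q)\bigr),\qquad S^\bullet=H_*\bigl(C^\bullet/(U_1,\dots,U_q,W)\bigr).$$

{\bf Observation 1}\quad \emph{The traces of $g$ on the groups $S^\bullet_{m,a}$ determine $\Br(g,H_*(C^\bullet))$.}

Filter $C^\bullet$ by total degree in the $U_i$. This filtration is finite in each Alexander grading. The homology of the associated graded complex is $\ff[U_1,\dots,U_q]\otimes E^\bullet$, with the diagonal action. It is finite dimensional in each Alexander grading, so additivity and \eqref{eq:poly} give
$$\Br(g,H_*(C^\bullet))=(1-t^{-d})^{-b}\,\Br(g,E^\bullet).$$
As $W$ acts as zero on $E^\bullet$, there are equivariant exact sequences
$$0\to E^\bullet_{m,a}\to S^\bullet_{m,a}\to E^\bullet_{m+1,a}\to0.$$
These determine the traces on $E^\bullet_{m,a}$ from those on $S^\bullet$, by descending induction on $m$.

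\medskip
{\bf Observation 2}\quad \emph{There is an equivariant bigraded isomorphism $S^u\cong S^v$.}

Let $N$ be the exterior of $K$ with $2q$ meridional sutures. Let $N^\bullet$ be obtained from $N$ by removing a small invariant ball $B^\bullet$ centred at $\bullet$, with its equator in $\Sigma$ as a new suture. Then $S^\bullet=\mathit{SFH}(N^\bullet)$.

Juh\'asz--Thurston--Zemke \cite[Theorem 1.9]{jtz} show that diffeomorphisms of balanced sutured manifolds act functorially on $\mathit{SFH}$ over $\ff$, and that isotopic diffeomorphisms induce the same map. Since $f$ preserves $\mathcal H$, the map $f_*$ is by definition the one induced by $\varphi$. We will find a diffeomorphism $h\colon N^u\to N^v$ such that $hfh^{-1}$ is isotopic to $f$.

Choose an invariant ball $B\subset\operatorname{int}N$ around an arc of $A$ from $u$ to $v$. Take coordinates on $B$ in which $f$ is a rotation and $B^u$, $B^v$ are round balls of the same radius, with equators orthogonal to $A$. Let $h_\tau$ be an isotopy supported in $B$, with $h_0=\mathrm{id}$, such that $h=h_1$ carries $B^u$ rigidly onto $B^v$ and matches their oriented equators. Then $h_\tau fh_\tau^{-1}f^{-1}$ is an isotopy supported in $B$ from the identity to the commutator $c=hfh^{-1}f^{-1}$. On $B^v$, the map $c$ is a rotation about $A$.

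The space of orientation preserving embeddings of $B^v$ in $\operatorname{int}B$ is homotopy equivalent to $SO(3)$, whose fundamental group is generated by a full rotation about $A$. So the restriction of our isotopy to $B^v$ is homotopic, relative to its ends, to a path of rotations about $A$. By isotopy extension, $c$ is isotopic to the identity through diffeomorphisms of the sutured manifold $N^v$. Hence $h_*f_*=f_*h_*$.

The map $h_*$ preserves relative Alexander gradings, and it preserves relative Maslov gradings within each Alexander grading. By fact (b) of Section~\ref{sec:review}, $S^u$ and $S^v$ have the same finite dimension in each bidegree. So $h_*$ preserves the absolute gradings.

\medskip
The two observations together prove the lemma.
\end{proof}

Write $R_g(t)$ for the common value in Lemma~\ref{lem:ends}.

\begin{lemma}\label{lem:link}
$R_g(t)\doteq\Theta_g(t)/(1-t^{-1})$.
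\end{lemma}

\begin{proof}
Define a module map $\iota\colon C^v\to C^u$ by $\iota(\x)=W^{\kappa(\x)}\x$. For a domain $D$ from $\x$ to $\y$, equation \eqref{eq:kappa} says that $\kappa(\x)+n_u(D)=\kappa(\y)+n_v(D)$. Hence $\iota$ is a chain map, it commutes with $\varphi$, and it shifts each grading by a constant. It is injective. Its cokernel $Q$ has as a basis the elements $PW^k\x$, where $P$ is a monomial in the $U_i$ and $0\le k<\kappa(\x)$. In particular $Q$ is finite dimensional in each Alexander grading.

By Lemma~\ref{lem:action}(b) and \eqref{eq:poly},
$$\Br(g,Q)=(1-t^{-d})^{-b}\sum_{g\x=\x}(-1)^{M(\x)}\kappa(\x)\,t^{a(\x)}.$$
The sum is the derivative at $s=1$ of the first sum in Lemma~\ref{lem:fixed}. Because of the factor $1-s$ there, and by the Torres formula \cite{to}, we get
$$\Br(g,Q)\doteq\Delta_{L_g}(t^d,1)\doteq\frac{1-t^{d\lambda}}{1-t^d}\,\Delta_{K_g}(t^d).$$

On the other hand, the long exact sequence of $0\to C^v\to C^u\to Q\to0$ and Lemma~\ref{lem:ends} give
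$$\Br(g,Q)=(1-\eta t^j)\,R_g(t).$$
Here $\eta=\pm1$ and $j\in\zz$ record the grading shifts of $\iota$, and do not depend on $g$. For $g=\mathrm{id}$ we know that $R_g=\Delta_K/(1-t^{-1})$. Comparing the two formulas in that case gives $1-\eta t^j\doteq1-t^\lambda$, which is nonzero. Therefore, for every $g$,
$$R_g(t)\doteq\frac{1-t^{d\lambda}}{(1-t^d)(1-t^\lambda)}\,\Delta_{K_g}(t^d)\doteq\frac{\Delta_{T(d,\lambda)}(t)\,\Delta_{K_g}(t^d)}{1-t^{-1}}.\qedhere$$
\end{proof}

\section{Murasugi's condition for the knot Floer homology of periodic knots}\label{sec:trace}

We now prove the periodic case of the trace formula.

\medskip
\noindent{\bf Theorem~\ref{thm:trace}, for periods}\quad{\sl If $f$ is a period of odd order, then $\langle f\rangle$ acts on the bigraded group $\HFKh(K)$, and $\Br(g,\HFKh(K))=\Theta_g(t)$ for all $g\in\langle f\rangle$.}

\begin{proof}
The group acts on $\HFKm(K)=H_*(C^u)$ and commutes with $U$. So it acts on the kernel and cokernel of $U$, and we use \eqref{eq:hat} to define the action on $\HFKh(K)$. Additivity and Lemma~\ref{lem:link} give
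$$\Br(g,\HFKh(K))=(1-t^{-1})R_g(t)=\pm t^k\,\Theta_g(t)$$
for some $k$. It remains to identify the unit.

For $a\ll0$ the coefficient of $t^a$ in $R_g$ is $1$, since a one dimensional $\ff$--vector space has no automorphism but the identity. Thus $(1-t^{-1})R_g$ takes the value $1$ at $t=1$. So does $\Theta_g$, and the sign is $+$.

We prove that $k=0$ by induction on the order $d$ of $g$, the case $d=1$ being known. Let $p$ be a prime dividing $d$, and put $e=d/p$. If $\omega_1,\omega_2,\dots$ are finitely many roots of unity, then $(\sum\pm\omega_i)^p\equiv\sum\pm\omega_i^p$ modulo $p$ in the ring of algebraic integers. The coefficients of our traces are rational integers, so
$$t^k\Theta_g=\Br(g,\HFKh(K))\equiv\Br(g^p,\HFKh(K))=\Theta_{g^p}\pmod p.$$
The knot $K_{g^p}$ has a period of order $p$, with quotient $K_g$ and linking number $\lambda$. By Theorem~\ref{thm:mur} and the identity
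\begin{equation}\label{eq:torus}
\Delta_{T(n,\lambda)}(t^e)\,\Delta_{T(e,\lambda)}(t)=\Delta_{T(ne,\lambda)}(t),
\end{equation}
taken with $n=p$, we have $\Theta_{g^p}\equiv\Theta_g \bmod p$. Since $\Theta_g$ is nonzero modulo $p$, it follows that $k=0$.
\end{proof}

An equality in Murasugi's congruence has a strong consequence.

\begin{lemma}\label{lem:cyc}
Let $f$ be a period or free period of order $q>1$, and suppose that $\Delta_K=\Theta_f$. Then $\Delta_K$ is, up to a power of $t$, a product of cyclotomic polynomials.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a root of $\Delta_{\bar K}$ and is not a root of unity. We claim that $\alpha^q$ is also a root of $\Delta_{\bar K}$. For a period, $\Delta_{\bar K}(t)$ divides $\Delta_K(t)=\Delta_{\bar K}(t^q)\Delta_{T(q,\lambda)}(t)$ by Theorem~\ref{thm:mur}, and the last factor does not vanish at $\alpha$. For a free period, $\Delta_{\bar K}(t)$ divides $\Delta_K(t^q)=\Delta_{\bar K}(t^q)$ by Theorem~\ref{thm:har}. This proves the claim.

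Repeating, we obtain infinitely many distinct roots $\alpha,\alpha^q,\alpha^{q^2},\dots$, which is impossible. So all the roots of $\Delta_{\bar K}$, and hence of $\Theta_f=\Delta_K$, are roots of unity. As $\Delta_K(1)=1$, the lemma follows.
\end{proof}

The next proof applies equally to free periods, once Theorem~\ref{thm:trace} has been proved for them in Section~\ref{sec:free}.

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
If $g\neq\mathrm{id}$ acted trivially, then Theorem~\ref{thm:trace} would give $\Delta_K=\Theta_g$, contrary to Lemma~\ref{lem:cyc}.

Now let $f$ have odd prime order $p$. Let $c_a$ and $c'_a$ be the coefficients of $t^a$ in $\Delta_K$ and $\Theta_f$. The alternating sum over $m$ of the Brauer characters of $\HFKh_m(K,a)$ takes the value $c_a$ at the identity and $c_a'$ at every other element. By the orthogonality relations, each of the $p-1$ nontrivial characters occurs in it with multiplicity $n_a=(c_a-c_a')/p$, and the trivial character with multiplicity $c_a'+n_a$. Therefore
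\begin{equation}\label{eq:ineq}
\dim\HFKh(K,a)\ge|c_a'+n_a|+(p-1)|n_a|.
\end{equation}
By Lemma~\ref{lem:cyc}, some $n_a$ is nonzero.
\end{proof}

\section{Murasugi's condition for periodic L--space knots}\label{sec:lspace}

\subsection{The quotient knot}
Here Floer homology has coefficients in $\ff_p$. A rational homology sphere is an $\ff_p$--L--space exactly when $\HFr$ vanishes. We use the following result of Lidman--Manolescu \cite[Theorem 1.4]{lm}: if $\pi\colon Y\to\bar Y$ is a regular unbranched cover of oriented rational homology spheres, of degree a power of $p$, then
\begin{equation}\label{eq:lm}
\dim\HFr(\bar Y,\mathfrak s)\le\dim\HFr(Y,\pi^*\mathfrak s)
\end{equation}
for every $\mathrm{Spin}^c$ structure $\mathfrak s$ on $\bar Y$. Write $\nu(Y)$ for the number of $\mathrm{Spin}^c$ structures on $Y$ in which $\HFr$ is nonzero.

\begin{lemma}\label{lem:large}
Let $Y_k$ be the result of $k$--surgery on a framed knot in a rational homology sphere $Y$. If $Y$ is an $\ff_p$--L--space, then $\nu(Y_k)$ is bounded as $k\to+\infty$. Otherwise $\nu(Y_k)\to\infty$.
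\end{lemma}

\begin{proof}
Ozsv\'ath--Szab\'o \cite{os-rat} attach a complex $A^+_\xi$ to each relative $\mathrm{Spin}^c$ structure $\xi$ on the exterior. Each $\xi$ has a rational Alexander grading, and only finitely many have gradings in a given bounded interval. Each orientation of the knot determines an extension of $\xi$ to $Y$. The structures $\xi$ with a given extension have gradings that form a coset of $\zz$. If the grading of $\xi$ is sufficiently positive, then $A^+_\xi\simeq\mathit{CF}^+(Y,\mathfrak s)$, where $\mathfrak s$ is the extension for one orientation. If it is sufficiently negative, the same holds for the other orientation.

The large surgery theorem \cite[Theorem 4.1]{os-rat} (see also \cite{hl}) applies for $k\gg0$. It matches the $\mathrm{Spin}^c$ structures on $Y_k$ bijectively with the $\xi$ whose gradings lie in an interval with endpoints $\pm k/2+O(1)$, and it identifies $\mathit{HF}^+$ in each of them with $H_*(A^+_\xi)$.

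If $Y$ is an $\ff_p$--L--space, only finitely many $A_\xi^+$ have nonzero reduced homology. If $\HFr(Y,\mathfrak s)\ne0$, then infinitely many do, namely all those with extension $\mathfrak s$ and large grading. Both statements follow.
\end{proof}

\noindent{\bf Theorem~\ref{thm:quot}}\quad{\sl If an $\ff_p$--L--space knot $K$ has a period of order $q=p^r$, then $\bar K$ is an $\ff_p$--L--space knot.}

\begin{proof}
Choose $n>0$ prime to $q$ such that $Y=S^3_n(K)$ is an $\ff_p$--L--space. The meridian of $K$ maps homeomorphically to that of $\bar K$, and the longitude of $K$ covers that of $\bar K$ with degree $q$. So the surgery slope maps homeomorphically to the slope $n/q$. The action therefore extends freely over the surgery solid torus, and $Y$ is a $q$--fold cyclic cover of $\bar Y=S^3_{n/q}(\bar K)$, branched along $\bar A$ alone.

Give $A$ and $\bar A$ their Seifert framings from $S^3$. The longitude of $A$ maps homeomorphically to that of $\bar A$, while the meridian covers with degree $q$. So the slope $k$ on $A$ maps homeomorphically to the slope $qk$ on $\bar A$. Performing these surgeries gives an unbranched regular cover $\pi\colon Y_k\to\bar Y_{qk}$ of degree $q$. For large $k$ both manifolds are rational homology spheres.

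For a rational homology sphere, $H^2$ is the group of characters of the fundamental group. Thus the kernel of $\pi^*$ on $H^2$ consists of the $q$ characters of the deck group, and $\pi^*$ is at most $q$--to--one on $\mathrm{Spin}^c$ structures. By \eqref{eq:lm},
$$\nu(\bar Y_{qk})\le q\,\nu(Y_k).$$
The right side is bounded, by Lemma~\ref{lem:large}. By the same lemma, $\bar Y$ is an $\ff_p$--L--space. It is a positive surgery on $\bar K$.
\end{proof}

\subsection{The Alexander polynomial}
We return to coefficients in $\ff$.

\medskip
\noindent{\bf Theorem~\ref{thm:main}, for periods}\quad{\sl If an L--space knot $K$ has a period of order $q$, then $\Delta_K(t)=\Delta_{\bar K}(t^q)\Delta_{T(q,\lambda)}(t)$, and this is a product of cyclotomic polynomials up to a power of $t$.}

\begin{proof}
Suppose first that $q$ is odd. Every group $\HFKh(K,a)$ has dimension at most one over $\ff$, so the action is trivial. Theorem~\ref{thm:trace} gives $\Delta_K=\Theta_f$.

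Suppose next that $q$ is a power of $2$. By Theorem~\ref{thm:quot}, $\bar K$ is an L--space knot. We have
\begin{equation}\label{eq:series}
\frac{\Theta_f(t)}{1-t^{-1}}=t^{(q-1)(\lambda-1)/2}\bigl(1+t^{-\lambda}+\dots+t^{-(q-1)\lambda}\bigr)\,\frac{\Delta_{\bar K}(t^q)}{1-t^{-q}}.
\end{equation}
The last factor is a series in $t^{-q}$ with coefficients $0$ and $1$. The numbers $0,\lambda,\dots,(q-1)\lambda$ are distinct modulo $q$, so the whole product has coefficients $0$ and $1$. So does $\Delta_K(t)/(1-t^{-1})$. The two series agree modulo $2$ by Theorem~\ref{thm:mur}, and hence they are equal.

In general write $q=en$, with $e$ a power of $2$ and $n$ odd. Let $K'$ be the quotient of $K$ by the subgroup of order $e$. It is an L--space knot with a period of order $n$, quotient $\bar K$ and linking number $\lambda$. The two cases above and \eqref{eq:torus} give
$$\Delta_K(t)=\Delta_{K'}(t^e)\Delta_{T(e,\lambda)}(t)=\Delta_{\bar K}(t^q)\Delta_{T(n,\lambda)}(t^e)\Delta_{T(e,\lambda)}(t)=\Theta_f(t).$$
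The last assertion is Lemma~\ref{lem:cyc}.
\end{proof}

{\bf Remark}\quad Equation \eqref{eq:series} holds for every $q$. So for a periodic L--space knot, every coefficient of $\Delta_{\bar K}(t)/(1-t^{-1})$ is $0$ or $1$. Thus the quotient always has an Alexander polynomial of L--space form, even for the orders not covered by Theorem~\ref{thm:quot}.

\section{Examples}\label{sec:examples}

\subsection{Example:\quad a nontrivial action}
The pretzel knot $P(3,3,3)$ has a period of order $3$, with $\bar K$ trivial and $\lambda=2$. Here $\Delta_K=7t-13+7t^{-1}$ and $\Theta_f=t-1+t^{-1}$. The knot is alternating, so $\HFKh(K,a)$ lies in one Maslov grading for each $a$. By Theorem~\ref{thm:trace}, each primitive cube root of unity is an eigenvalue of $f$ with multiplicities $2,4,2$ in Alexander gradings $1,0,-1$. The eigenvalue $1$ has multiplicities $3,5,3$, and \eqref{eq:ineq} is an equality.

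\subsection{Example:\quad the knot $10_{162}$}
It is shown in \cite[Section 8]{hln} that Murasugi's conditions allow this genus two knot a period of order $3$, but only with $\lambda=1$ and $\Delta_{\bar K}=\Delta_K$. Then $\Theta_f=\Delta_K(t^3)$ would have a nonzero coefficient at $t^6$, whereas $\HFKh(K,6)=0$. This is another proof that the period does not exist. The method does not subsume twisted polynomials. When $\Delta_K=\Theta_f=1$, as for the two eleven crossing knots treated in \cite{hln}, inequality \eqref{eq:ineq} says nothing new.

\subsection{Example:\quad Murasugi's conditions do not imply Theorem~\ref{thm:main}}
Let
$$h(t)=t^3-t+1-t^{-1}+t^{-3},\qquad\Delta(t)=h(t^2)\,\Delta_{T(2,15)}(t).$$
The series $h(t)/(1-t^{-1})$ has coefficients $0$ and $1$. By the computation in \eqref{eq:series}, so does $\Delta(t)/(1-t^{-1})$. Hence $\Delta$ has the form required of an L--space knot. Now put
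$$\bar\Delta=\Delta_{T(2,3)}\Delta_{T(2,5)}=t^3-2t^2+3t-3+3t^{-1}-2t^{-2}+t^{-3}.$$
This divides $\Delta_{T(2,15)}$, and so divides $\Delta$. It is congruent to $h$ modulo $2$. So both conditions of Theorem~\ref{thm:mur} hold, with $q=2$, $\lambda=15$ and $\Delta_{\bar K}=\bar\Delta$.

However, $h(-1)=1$ and $h(t)\to-\infty$ as $t\to-\infty$, so $h$ has a real root less than $-1$. By Theorem~\ref{thm:main}, $\Delta$ is not the polynomial of a periodic L--space knot.

\section{Freely periodic knots}\label{sec:free}

Let $f$ be a free period, and let $X$ be the exterior of $K$. For each subgroup $G$ of $\langle f\rangle$, the manifold $X/G$ has first homology $\zz$ \cite[Section 11]{hln}. All these manifolds have the same infinite cyclic cover. So if $G'\subset G$ has index $e$, Hartley's formula applies to the cover $X/G'\to X/G$:
\begin{equation}\label{eq:norm}
\Delta_{X/G'}(t^e)\doteq\prod_{i=0}^{e-1}\Delta_{X/G}(\zeta_e^it).
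\end{equation}
Thus the roots of $\Delta_{X/G'}$ are the $e$--th powers of those of $\Delta_{X/G}$, with multiplicities. If $e$ is a power of a prime $p$, the two polynomials agree modulo $p$.

\medskip
\noindent{\bf Theorem~\ref{thm:trace}, for free periods}\quad{\sl If $f$ is a free period of odd order, then $\langle f\rangle$ acts on the bigraded group $\HFKh(K)$, and $\Br(g,\HFKh(K))=\Delta_{K_g}(t)$ for all $g\in\langle f\rangle$.}

\begin{proof}
There is no axis, and the complex $C$ of Section~\ref{sec:diagrams} is finite dimensional in each Alexander grading. Lemmas~\ref{lem:action} and~\ref{lem:fixed} and equation \eqref{eq:poly} give
$$\Br(g,\HFKm(K))=\Br(g,C)\doteq\Delta_{K_g}(t)/(1-t^{-1}).$$
The passage to $\HFKh(K)$ and the determination of the unit are the same as in Section~\ref{sec:trace}. The congruence $\Theta_{g^p}\equiv\Theta_g \bmod p$ needed there now follows from \eqref{eq:norm}.
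\end{proof}

\noindent{\bf Theorem~\ref{thm:main}, for free periods}\quad{\sl If an L--space knot $K$ has a free period of order $q$, then $\Delta_K=\Delta_{\bar K}$, and this is a product of cyclotomic polynomials up to a power of $t$.}

\begin{proof}
If $q$ is odd, the action on $\HFKh(K)$ is trivial as before, and Theorem~\ref{thm:trace} gives $\Delta_K=\Delta_{\bar K}$.

Suppose that $q$ is a power of $2$. In terms of the meridian $\mu$ and longitude $\ell$, a generator of the group acts on $\partial X$ as translation by $(\ell+c\mu)/q$, for some integer $c$. If $n\equiv c+1 \bmod q$, the action extends to a free action on $S^3_n(K)$. For large $n$ this manifold is an L--space, and so is its quotient, by \eqref{eq:lm}.

Thus $\bar X=X/\langle f\rangle$ has two distinct L--space fillings: this quotient, and the lens space $S^3/\langle f\rangle$. Rasmussen--Rasmussen \cite[Section 1]{rr} show that a rational homology solid torus with two L--space fillings has Turaev torsion whose coefficients are all $0$ or $1$. For $\bar X$, this says that $\Delta_{\bar K}(t)/(1-t^{-1})$ has coefficients $0$ and $1$. That series agrees modulo $2$ with $\Delta_K(t)/(1-t^{-1})$, so the two are equal.

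Finally let $q=en$, with $e>1$ a power of $2$ and $n>1$ odd. Let $Z$ and $\bar Z$ be the multisets of roots of $\Delta_K$ and $\Delta_{\bar K}$, and write $Z^k$ for the multiset of $k$--th powers. By the two cases above, the quotients of $K$ by the subgroups of orders $e$ and $n$ both have polynomial $\Delta_K$. So \eqref{eq:norm} gives
$$Z^e=Z^n=Z,\qquad\bar Z^e=\bar Z^n=Z.$$
By the first equations, the $e$--th and $n$--th power maps permute the finite set underlying $Z$. Hence $Z$ consists of roots of unity of order prime to $q$. By the second equations, and since $\gcd(e,n)=1$, the same is true of $\bar Z$. The $n$--th power map is injective on such roots of unity, so $\bar Z^n=Z^n$ implies $\bar Z=Z$. Therefore $\Delta_K=\Delta_{\bar K}$.

The last assertion is again Lemma~\ref{lem:cyc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The symmetry group of a hyperbolic knot is finite, and it is realized by an action on $(S^3,K)$. A nontrivial L--space knot has $\tau(K)=g(K)>0$ \cite{os-lens}, so it is not equivalent to its mirror image. Hence the action preserves the orientation of $S^3$.

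Suppose that the subgroup preserving the orientation of $K$ is nontrivial, and let $f$ be an element of prime order in it. By the Smith conjecture, $f$ does not fix $K$ pointwise, so it acts freely on $K$. Its fixed set is therefore empty or a circle disjoint from $K$. Thus $f$ is a free period or a period, contrary to Theorem~\ref{thm:main}. So the symmetry group has order at most two, and a nontrivial element is an involution reversing $K$, that is, a strong inversion.
\end{proof}

\end{document}
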